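\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{ques}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\mdfn}[1]{\dfn{\mathversion{bold}#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\mathrm{R}}
\newcommand{\brk}{\underline{\mathrm{R}}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}
\newcommand{\map}{\rightarrow}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Linear border rank in Cayley-Dickson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that multiplication in a Cayley-Dickson algebra of dimension $N$
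has border rank $\Theta(N)$ and rank $O(N\log N/\log\log N)$. The best
previous upper bound for either quantity was $O(N\log N)$. The method is
to iterate a splitting of Biss, Christensen, Dugger, and Isaksen, and
then to collect its error terms into commutators.
\end{abstract}

\maketitle

\section{Introduction}

The Cayley-Dickson algebra $A_n$ is obtained by doubling the real
numbers $n$ times. It has dimension $N=2^n$, and the first three
doublings give the complex numbers, the quaternions, and the octonions.
This paper asks how many multiplications are needed to compute a product
in $A_n$.

There are two standard ways to count. In both, linear operations with
fixed coefficients are free. The rank is the least number of
multiplications in a bilinear algorithm that gives the product exactly.
The border rank \cite{BCRL} is the least number that suffices to give it
to arbitrary accuracy.

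The problem has a long history in low dimensions. The complex numbers
have rank $3$, and the quaternions have rank $8$ \cite{HL}. The rank of
the octonions lies between $18$ and $25$ \cite{J}. For general $n$,
Cariow and Cariowa gave an algorithm with $N(N-1)/2+2$ multiplications
\cite{CC}. Lemley recently found the first subquadratic algorithm, and
proved that the rank is at most $(36n-69)2^{n-3}+10$ for $n\geq 4$
\cite{L}. As far as we know, this is also the best available bound on the
growth of the border rank. The known lower bounds are linear in $N$, so
both orders of growth were undetermined by a factor of $\log N$.

We settle the problem for border rank: it is linear in $N$. We also show
that the rank grows strictly more slowly than $N\log N$. Both results
hold over every field of characteristic different from $2$ and for all
non-zero doubling parameters. In \cite{L}, the square roots of the
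parameters are required to lie in a fixed finite extension.

Our starting point is the splitting that Biss, Christensen, Dugger, and
Isaksen introduced in order to study zero-divisors \cite{BCDI}. It
expresses a product in $A_{n+1}$ by two products in $A_n$, together with
some error terms that involve only inner products and multiplication by
scalars. Lemley's algorithm rests on a recursion of the same kind, which
he traces to work of Brown and Hopkins \cite{BH}. Each of the $n$ levels
of the recursion has error terms that cost on the order of $N$
multiplications, and this accounts for the bound $N\log N$.

The new idea is to compute the error terms of all levels at once.
Theorem \ref{thm:formula} carries out the splitting all the way down,
and it shows that the error terms are triangular. Namely, the
coefficient that occurs at one level is fixed by the symmetries that
occur at all later levels. If the levels are weighted by successive
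powers of a small parameter, then their sum becomes the limit of a single
commutator (Proposition \ref{prop:commutator}). As a result, a product
in $A_n$ can be approximated by about $N$ three-dimensional cross
products (Theorem \ref{thm:det}). Section \ref{sctn:exact} uses a second
commutator, which is exact but treats only about $\log n$ levels at a
time.

Two limitations should be kept in mind. We do not determine the order of
growth of the exact rank. Also, we count only multiplications, so we
claim no improvement on the total of $O(N\log N)$ arithmetic operations
in \cite{L}.

\subsection{Statement of Results}

Let $F$ be a field of characteristic different from $2$, and let $A_n$ be
the Cayley-Dickson algebra over $F$ with non-zero parameters
$\mu_1,\dots,\mu_n$. The usual real algebras have $\mu_j=-1$ for all $j$.
Write $\rk(A_n)$ and $\brk(A_n)$ for the rank and border rank of
multiplication over $F$. Section \ref{sctn:cd} gives the definitions.
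Throughout, $N=2^n$, logarithms have base $2$, and
\[
\kappa=2-\frac{1}{[F(\sqrt{\mu_1},\dots,\sqrt{\mu_n}):F]}.
\]
Thus $\kappa$ is always less than $2$. It equals $\frac32$ for the usual
real algebras, and it equals $1$ when $F=\C$.

\begin{thm}
\label{thm:intro-border}
For all $n\geq 1$, we have $\brk(A_n)\leq\kappa(5N-8)$.
\end{thm}

The proof is in Section \ref{sctn:approx}, and it gives an explicit
formula. For example, the usual real algebra of dimension $1024$ has
border rank at most $7668$. The bound that follows from \cite{L} is
$37258$.

The next result, proved in Section \ref{sctn:lower}, shows that only the
constant in Theorem \ref{thm:intro-border} can be improved.

\begin{thm}
\label{thm:intro-lower}
For all $n\geq 1$, we have $\brk(A_n)\geq N$. If $F$ has characteristic
zero, then $\brk(A_n)\geq(2-\frac2n)N$.
\end{thm}

\begin{cor}
The border rank of $A_n$ is $\Theta(N)$, uniformly in the field and the
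parameters. For the usual real algebras,
\[
\Big(2-\frac2n\Big)N\leq\brk(A_n)\leq\frac{15}{2}N-12.
\]
\end{cor}

Our last theorem concerns exact algorithms. It is proved in Section
\ref{sctn:exact}.

\begin{thm}
\label{thm:intro-exact}
We have $\rk(A_n)=O(N\log N/\log\log N)$, with a constant that depends
only on $F$. If $F$ is infinite, then
\[
\rk(A_n)\leq\big(6\kappa+o(1)\big)\frac{N\log N}{\log\log N}
\]
as $n\map\infty$.
\end{thm}

\section{Cayley-Dickson algebras}
\label{sctn:cd}

This section contains background only. Let \mdfn{$A_0$} be $F$, with
$a^*=a$. For $n\geq1$, let \mdfn{$A_n$} be $A_{n-1}\times A_{n-1}$, with
\[
(a,b)^*=(a^*,-b),\qquad (a,b)(c,d)=(ac+\mu_nd^*b,\ da+bc^*).
\]
We regard $A_{n-1}$ as a subalgebra of $A_n$ through the first
coordinate. Let \mdfn{$i_n$} be the element $(0,1)$, so $i_n^2=\mu_n$.

\subsection{Trace forms}

The \dfn{real part} of $x$ is the scalar $\Re(x)=\frac12(x+x^*)$. Its
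kernel is the space \mdfn{$V_n$} of \dfn{imaginary} elements. The
following facts are classical.

\begin{lemma}[Schafer \cite{S}]
\label{lem:schafer}
Let $x$, $y$, and $z$ belong to $A_n$. Then $(xy)^*=y^*x^*$, the product
$xx^*$ is a scalar, and $\Re(xy\cdot z)=\Re(x\cdot yz)$. The bilinear
form $\Re(xy)$ is symmetric and non-degenerate.
\end{lemma}

\begin{defn}
Let \mdfn{$q_n(x,y)$} be $\Re(xy)$, and let \mdfn{$T_n(x,y,z)$} be
$\Re(xy\cdot z)$. For $x$ and $y$ in $V_n$, let \mdfn{$x\times y$} be the
imaginary element $xy-q_n(x,y)$.
\end{defn}

By Lemma \ref{lem:schafer}, $T_n$ is unchanged by cyclic permutations of
its arguments. The square of an imaginary element is a scalar, so
$x\times y=-y\times x$. On $V_n$ we have
$T_n(x,y,z)=q_n(x\times y,z)$, and this form is alternating.

\subsection{Rank and border rank}

See \cite[Chapters 14 and 15]{BCS} for more about the following notions.

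\begin{defn}
The \dfn{rank} $\rk(T)$ of a trilinear form $T$ over $F$ is the least $r$
for which there are linear forms $f_i$, $g_i$, and $h_i$ such that
\[
\sum_{i=1}^r f_i(x)g_i(y)h_i(z)=T(x,y,z).
\]
The \dfn{border rank} $\brk(T)$ is the least $r$ for which there are
linear forms with coefficients in $F[\eps,\eps^{-1}]$ such that this sum
equals $T(x,y,z)+O(\eps)$.
\end{defn}

Here $O(\eps)$ stands for an expression in which only positive powers of
$\eps$ occur. Over $\R$ or $\C$, substituting small values for $\eps$
exhibits $T$ as a limit of forms of rank at most $\brk(T)$.

The rank and border rank of a bilinear map are those of the trilinear form
obtained by pairing its output with a vector in the dual space. For an
algebra, the bilinear map in question is multiplication. Since $q_n$ is
non-degenerate, $\rk(A_n)=\rk(T_n)$ and $\brk(A_n)=\brk(T_n)$.

Let $S$ be a commutative $F$-algebra. We say that a bilinear map $\beta$
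is \mdfn{computed by $r$ products in $S$} if
\[
\beta(u,v)=\sum_{i=1}^r h_i\big(f_i(u)g_i(v)\big)
\]
for some $F$-linear maps $f_i$ and $g_i$ into $S$ and $h_i$ out of $S$.
In this case $\rk(\beta)\leq r\,\rk(S)$.

We will use the known fact that a $3\times3$ determinant, or equivalently
a cross product, needs only five multiplications.

\begin{lemma}[see \cite{D} and \cite{KM}]
\label{lem:five}
Over any commutative ring, the determinant of the matrix with rows
$(u_1,u_2,u_3)$, $(v_1,v_2,v_3)$, and $(w_1,w_2,w_3)$ equals
\begin{multline*}
(u_2+u_3)v_1w_2-(u_1+u_3)v_2w_1-u_2(v_1+v_3)(w_2+w_3)\\
+(u_2-u_1)v_3(w_1+w_2+w_3)+u_1(v_2+v_3)(w_1+w_3).
\end{multline*}
\end{lemma}

\begin{proof}
After expanding, twelve of the eighteen monomials cancel in pairs. The
other six form the determinant.
\end{proof}

\section{Notation}
\label{sctn:notation}

Fix $n\geq1$. We will describe elements of $A_n$ by coordinates that lie
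in a tower of commutative associative algebras. All tensor products are
over $F$.

\begin{defn}
For $0\leq k\leq n$, let \mdfn{$K_k$} be the commutative algebra generated
by $s_1,\dots,s_k$, subject to the relations $s_j^2=\mu_{n+1-j}$.
\end{defn}

Thus $F=K_0\subset K_1\subset\dots\subset K_n$. The square-free monomials
$s_I=\prod_{j\in I}s_j$ with $I\subseteq\{1,\dots,k\}$ form a basis of
$K_k$.

\begin{defn}
Let \mdfn{$\tau$} $\colon K_n\map F$ take an element to the coefficient of
$1$ in this basis. For $1\leq j\leq n$, let \mdfn{$\theta_j$} be the
automorphism of $K_n$ that fixes $s_1,\dots,s_{j-1}$ and changes the
signs of $s_j,\dots,s_n$.
\end{defn}

Each $\theta_j$ preserves every $K_k$, and it is the identity on
$K_{j-1}$.

\begin{lemma}
\label{lem:adjoint}
For all $u$ and $v$ in $K_n$, we have
$\tau(\theta_j(u)v)=\tau(u\,\theta_j(v))$.
\end{lemma}

\begin{proof}
The automorphism $\theta_j$ is an involution, and $\tau\theta_j=\tau$.
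\end{proof}

\begin{lemma}
\label{lem:rank-K}
The algebra $K_k$ has rank at most $\kappa2^k$. The same bound holds for
the trilinear form $\tau(uvw)$ on $K_k$.
\end{lemma}

\begin{proof}
The algebra $K_k$ is a product of $2^k/e$ copies of the field
$E=F(\sqrt{\mu_n},\dots,\sqrt{\mu_{n+1-k}})$, where $e=[E:F]$. This
extension is separable, so it has a primitive element. Multiplication in
$E$ therefore reduces to multiplication of two polynomials of degree less
than $e$. This can be done by evaluation and interpolation at $2e-1$
points of $F$. There are enough points even if $F$ is finite, since then
$e\leq2$ and $F$ has at least three elements. Hence
$\rk(K_k)\leq(2-\frac1e)2^k\leq\kappa2^k$.

For the second claim, multiply the resulting formula for $uv$ by $w$ and
apply $\tau$.
\end{proof}

Identify the vector space $A_n$ with $K_1\otimes A_{n-1}$ by sending
$(a,b)$ to $1\otimes a+s_1\otimes b$. Then $i_n=s_1\otimes1$, and
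\[
V_n=Fi_n\oplus(K_1\otimes V_{n-1}).
\]
Decompose $V_{n-1}$ in the same way using $s_2$, then $V_{n-2}$ using
$s_3$, and so on. The process ends with $V_0=0$.

\begin{defn}
\label{defn:coords}
The \dfn{coordinates} of an element $x$ of $A_n$ are the unique elements
\mdfn{$x_k$} of $K_k$, for $0\leq k\leq n-1$, such that
\[
x=\Re(x)+\sum_{k=0}^{n-1}x_k\otimes i_{n-k}.
\]
Let \mdfn{$\hat x$} be the element $\Re(x)+s_1x_0$ of $K_1$.
\end{defn}

\begin{remark}
Here is how the splitting of \cite{BCDI} appears in this notation. For the
usual real algebras, $K_2$ is the product of two copies of $\C$, with
idempotents $\frac12(1\pm s_1s_2)$. The element $\{a,b\}$ of
\cite[Definition 3.1]{BCDI} is
\[
\tfrac1{\sqrt2}\big((1+s_1s_2)a+(1-s_1s_2)b\big).
\]
Splitting repeatedly amounts to decomposing each $K_k$ into its simple
factors. We keep the factors together, since the formulas are then the
same over every field.
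\end{remark}

\section{Multiplication Formulas}
\label{sctn:mult}

The purpose of this section is to write $T_n$ in the coordinates of
Definition \ref{defn:coords}. We begin with a single doubling. The next
lemma is our version of \cite[Theorem 4.5]{BCDI}; see also
\cite[Section 3]{L}.

Extend the operations $q_{n-1}$, $T_{n-1}$, and $\times$ from $V_{n-1}$ to
$K_1\otimes V_{n-1}$ so that they are $K_1$-linear in each argument. Let
\mdfn{$\sigma$} be the map that changes the sign of $s_1$ only.

\begin{lemma}
\label{lem:step}
Let $x$ and $y$ belong to $K_1\otimes V_{n-1}$. Then $i_nx$ and $xi_n$
belong to $K_1\otimes V_{n-1}$, and the product of $x$ and $y$ in $A_n$ is
\[
xy=q_{n-1}(\sigma x,y)\otimes1+\sigma(x\times y),
\]
where $\times$ is the operation extended from $V_{n-1}$.
\end{lemma}

\begin{proof}
Write $x=(a,b)$ and $y=(c,d)$, where $a$, $b$, $c$, and $d$ are imaginary.
The definition of multiplication gives $xi_n=-i_nx=(\mu_nb,a)$. It also
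gives $xy=(ac-\mu_ndb,\ da-bc)$. With $q=q_{n-1}$, this equals
\[
\big(q(a,c)-\mu_nq(b,d),\ q(a,d)-q(b,c)\big)
+\big(a\times c+\mu_n\,b\times d,\ -a\times d-b\times c\big).
\]
The first pair is $q(a-s_1b,c+s_1d)\otimes 1$. The second is the image of
$(a+s_1b)\times(c+s_1d)$ under $\sigma$.
\end{proof}

\begin{cor}
\label{cor:step}
Let $x$, $y$, and $z$ belong to $K_1\otimes V_{n-1}$. Then
\begin{enumerate}
\item $q_n(x,i_n)=0$ and $q_n(x,y)=\tau\big(q_{n-1}(\sigma x,y)\big)$.
\item $T_n(x,y,i_n)=\tau\big(s_1\,q_{n-1}(\sigma x,y)\big)$.
\item $T_n(x,y,z)=\tau\big(T_{n-1}(x,y,z)\big)$.
\end{enumerate}
\end{cor}

\begin{proof}
The subspace $K_1\otimes1$ is a subalgebra of $A_n$ isomorphic to $K_1$,
and $\Re$ agrees with $\tau$ on it. On $K_1\otimes V_{n-1}$, the real part
vanishes. So Lemma \ref{lem:step} gives (1). In particular, the two
subspaces are orthogonal with respect to $q_n$.

It follows that only the first term of $xy$ contributes to $q_n(xy,i_n)$,
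which gives (2). Only the second term contributes to $q_n(xy,z)$. By (1),
its contribution is $\tau\big(q_{n-1}(x\times y,z)\big)$, which gives (3).
\end{proof}

Part (3) says that doubling is just an extension of scalars, apart from
the error term in part (2). We now name the error terms that accumulate
over all of the doublings.

\begin{defn}
\label{defn:S}
For $1\leq j\leq k\leq n-1$, define trilinear forms on $A_n$ by
\begin{align*}
S_{j,k}(x,y,z)&=\tau\big(s_jz_{j-1}\,\theta_j(x_k)\,y_k\big),\\
S_{0,k}(x,y,z)&=\Re(z)\,\tau\big(\theta_1(x_k)\,y_k\big).
\end{align*}
\end{defn}

We refer to the first subscript as the \dfn{level}. The symbol $\cyc$
denotes a sum over the three cyclic permutations of $(x,y,z)$.

\begin{prop}
\label{prop:imaginary}
Let $x$, $y$, and $z$ belong to $V_n$. Then
\begin{align*}
q_n(x,y)&=\sum_{k=0}^{n-1}\mu_{n-k}\,\tau\big(\theta_1(x_k)y_k\big),\\
T_n(x,y,z)&=\sum_{1\leq j\leq k\leq n-1}\mu_{n-k}\cyc S_{j,k}(x,y,z).
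\end{align*}
\end{prop}

\begin{proof}
We use induction on $n$. When $n=1$, the claims are that
$q_1(x,y)=\mu_1x_0y_0$ and that $T_1$ vanishes on the line $V_1$. Both
are clear.

Let $n\geq2$. Write $x=x_0i_n+x'$ with $x'$ in $K_1\otimes V_{n-1}$, and do
the same for $y$ and $z$. Let $\tau'\colon K_n\map K_1$ be the $K_1$-linear
map that takes the constant coefficient with respect to $s_2,\dots,s_n$.
Apply the induction hypothesis to $A_{n-1}$, with the variables named
$s_2,\dots,s_n$, and extend scalars to $K_1$. The result is
\begin{align*}
q_{n-1}(x',y')&=\sum_{k=1}^{n-1}\mu_{n-k}\,\tau'\big(\theta_2(x_k)y_k\big),\\
T_{n-1}(x',y',z')&=\sum_{2\leq j\leq k\leq n-1}\mu_{n-k}
\cyc\tau'\big(s_jz_{j-1}\theta_j(x_k)y_k\big).
\end{align*}
Note that $\tau\tau'=\tau$ and $\theta_2\sigma=\theta_1$. Part (1) of
Corollary \ref{cor:step} now gives the formula for $q_n$. Its term with
$k=0$ comes from $q_n(i_n,i_n)=\mu_n$.

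Since $T_n$ is alternating on $V_n$,
\[
T_n(x,y,z)=T_n(x',y',z')+\cyc z_0\,T_n(x',y',i_n).
\]
By part (3) of the corollary, the first summand supplies the terms with
$j\geq2$. By part (2),
\[
z_0\,T_n(x',y',i_n)=\sum_{k=1}^{n-1}\mu_{n-k}\,
\tau\big(s_1z_0\,\theta_1(x_k)y_k\big),
\]
so the cyclic sum supplies the terms with $j=1$.
\end{proof}

\begin{thm}
\label{thm:formula}
For all $x$, $y$, and $z$ in $A_n$,
\[
T_n(x,y,z)=\tau(\hat x\hat y\hat z)
+\sum_{k=1}^{n-1}\mu_{n-k}\sum_{j=0}^k\cyc S_{j,k}(x,y,z).
\]
\end{thm}

\begin{proof}
Put $\tilde x=x-\Re(x)$, and likewise for $y$ and $z$. By trilinearity,
\[
T_n(x,y,z)=\Re(x)\Re(y)\Re(z)+\cyc\Re(z)\,q_n(\tilde x,\tilde y)
+T_n(\tilde x,\tilde y,\tilde z).
\]
Substitute the formulas of Proposition \ref{prop:imaginary}. The terms of
$q_n$ with $k\geq1$ produce the forms $S_{0,k}$. The term with $k=0$
combines with the first summand to give
\[
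\Re(x)\Re(y)\Re(z)+\mu_n\cyc\Re(z)x_0y_0=\tau(\hat x\hat y\hat z).
\qedhere
\]
\end{proof}

\begin{remark}
\label{rem:naive}
Each $S_{j,k}$ is obtained from the form $\tau(uvw)$ on $K_k$ by linear
substitutions, so it has rank at most $\kappa2^k$. Computing the terms of
Theorem \ref{thm:formula} one at a time therefore takes $O(N\log N)$
multiplications. To do better, we must share multiplications between
different levels.
\end{remark}

\section{Approximate multiplication}
\label{sctn:approx}

In this section we show that all of the levels together can be approximated
with five products in $K_k$. Fix $k$ such that $1\leq k\leq n-1$. We work
in $K_k[\eps,\eps^{-1}]$, and we extend $\tau$ and $\theta_j$ linearly
over $F[\eps,\eps^{-1}]$.

\begin{defn}
Define an operator \mdfn{$X_k$} and, for each $z$ in $A_n$, an element
\mdfn{$D_k(z)$} by
\[
X_k=\sum_{j=1}^k\eps^{-j}\theta_j,\qquad
D_k(z)=\frac12\sum_{i=1}^k\eps^i\,s_iz_{i-1}.
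\]
\end{defn}

The operator $X_k$ does not depend on the inputs, so applying it is free.
The next result computes its commutator with multiplication by $D_k(z)$.

\begin{prop}
\label{prop:commutator}
For $z$ in $A_n$ and $u$ in $K_k$,
\[
D_k(z)\,X_k(u)-X_k\big(D_k(z)\,u\big)
=\sum_{j=1}^ks_jz_{j-1}\,\theta_j(u)+O(\eps).
\]
\end{prop}

\begin{proof}
Because each $\theta_j$ is multiplicative, the left side equals
\[
\frac12\sum_{i=1}^k\sum_{j=1}^k\eps^{i-j}
\big(s_iz_{i-1}-\theta_j(s_iz_{i-1})\big)\theta_j(u).
\]
If $i<j$, then $s_iz_{i-1}$ lies in $K_{j-1}$ and is fixed by $\theta_j$.
So every term with a negative power of $\eps$ vanishes. If $i=j$, then
$\theta_j$ fixes $z_{j-1}$ and changes the sign of $s_j$. These terms add
up to the sum on the right side. The terms with $i>j$ are $O(\eps)$.
\end{proof}

It remains to include level $0$. We can do this at no cost by using
slightly different operators on $x_k$ and $y_k$.

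\begin{cor}
\label{cor:commutator}
Let $\lambda$ and $\lambda'$ be distinct elements of $F$. For $x$, $y$, and
$z$ in $A_n$, put
\[
\Delta=(X_k+\lambda\theta_1)(x_k)\cdot y_k
-x_k\cdot(X_k+\lambda'\theta_1)(y_k).
\]
Then
\[
\tau\left(\Big(D_k(z)+\frac{\Re(z)}{\lambda-\lambda'}\Big)\Delta\right)
=\sum_{j=0}^kS_{j,k}(x,y,z)+O(\eps).
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:adjoint}, the operators $X_k$ and $\theta_1$ are
self-adjoint for the pairing $\tau(uv)$. Hence
$\tau(\Delta)=(\lambda-\lambda')\,\tau(\theta_1(x_k)y_k)$. The term that
involves $\Re(z)$ is therefore exactly $S_{0,k}(x,y,z)$.

Since $D_k(z)$ is $O(\eps)$, the terms of $\Delta$ that involve $\lambda$
or $\lambda'$ contribute only $O(\eps)$ to $\tau(D_k(z)\Delta)$. By
self-adjointness, the other terms contribute
\[
\tau\Big(\big(D_k(z)X_k(x_k)-X_k(D_k(z)x_k)\big)\,y_k\Big).
\]
Proposition \ref{prop:commutator} identifies this with
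$\sum_{j=1}^kS_{j,k}(x,y,z)+O(\eps)$.
\end{proof}

\begin{thm}
\label{thm:det}
For $x$, $y$, and $z$ in $A_n$ and $1\leq k\leq n-1$, let
\[
M_k=\begin{pmatrix}
(X_k+\theta_1)(x_k)&x_k&D_k(x)+\Re(x)\\[2pt]
X_k(y_k)&y_k&D_k(y)-\frac12\Re(y)\\[2pt]
(X_k-\theta_1)(z_k)&z_k&D_k(z)+\Re(z)
\end{pmatrix}.
\]
Then
\[
\tau(\hat x\hat y\hat z)+\sum_{k=1}^{n-1}\mu_{n-k}\,\tau(\det M_k)
=T_n(x,y,z)+O(\eps).
\]
\end{thm}

\begin{proof}
Expand $\det M_k$ along its third column, taking the two rows of each
cofactor in cyclic order. Each of the three terms has the form treated in
Corollary \ref{cor:commutator}. For the ordered triples $(x,y,z)$,
$(y,z,x)$, and $(z,x,y)$, the pairs $(\lambda,\lambda')$ are $(1,0)$,
$(0,-1)$, and $(-1,1)$ respectively. The values of
$1/(\lambda-\lambda')$ are $1$, $1$, and $-\frac12$. These are the
coefficients of $\Re(z)$, $\Re(x)$, and $\Re(y)$ in $M_k$, as required.
Therefore
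\[
\tau(\det M_k)=\sum_{j=0}^k\cyc S_{j,k}(x,y,z)+O(\eps).
\]
Now use Theorem \ref{thm:formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-border}]
The three rows of $M_k$ are linear functions of $x$, $y$, and $z$
respectively. By Lemma \ref{lem:five}, $\tau(\det M_k)$ is a sum of five
forms $\tau\big(u(x)v(y)w(z)\big)$, where $u$, $v$, and $w$ are $F$-linear
maps from $A_n$ to $K_k[\eps,\eps^{-1}]$. The decomposition in Lemma
\ref{lem:rank-K} remains valid after extending scalars to
$F[\eps,\eps^{-1}]$. So each of the five forms is a sum of at most
$\kappa2^k$ products of linear forms with coefficients in that ring. The
form $\tau(\hat x\hat y\hat z)$ needs at most $2\kappa$ more. Theorem
\ref{thm:det} now gives
\[
\brk(T_n)\leq2\kappa+5\kappa\sum_{k=1}^{n-1}2^k=\kappa(5N-8).
\qedhere
\]
\end{proof}

\section{A lower bound}
\label{sctn:lower}

We apply the Koszul flattenings of Landsberg and Ottaviani \cite{LO}. The
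only property of $A_n$ that we need is the following well-known one. Let
\mdfn{$L_j$} be left multiplication by $i_j$ on $A_n$.

\begin{lemma}
\label{lem:clifford}
The operators $L_1,\dots,L_n$ are invertible, and $L_jL_l=-L_lL_j$ for
$j\neq l$.
\end{lemma}

\begin{proof}
For $a$ in $V_{n-1}$, we have $(a,0)(c,d)=(ac,da)$ and $(da)^*=-ad^*$.
Also, $i_n(c,d)=(\mu_nd^*,c^*)$. If we use $c$ and $d^*$ as coordinates,
then
\[
L_j=\begin{pmatrix}L_j'&0\\0&-L_j'\end{pmatrix}\quad(j<n),
\qquad
L_n=\begin{pmatrix}0&\mu_n\\1&0\end{pmatrix},
\]
where $L_j'$ is left multiplication by $i_j$ on $A_{n-1}$. Both claims
follow by induction.
\end{proof}

\begin{lemma}[Gottlieb \cite{G}]
\label{lem:inclusion}
Let $U$ be the linear map that takes each $p$-element subset of
$\{1,\dots,2p+1\}$ to the formal sum of the $(p+1)$-element subsets that
contain it. In characteristic zero, $U$ is invertible.
\end{lemma}

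\begin{proof}
The matrix of $U$ is square and has integer entries. Let $U'$ be the
analogous map from $(p-1)$-element subsets to $p$-element subsets. Compare
entries to see that $U^{t}U=1+U'(U')^{t}$. This matrix is positive
definite over $\R$, so $\det U$ is a non-zero integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-lower}]
Suppose that $2p+1\leq n$, and let $\Lambda$ be the exterior algebra on
$e_1,\dots,e_{2p+1}$. To a bilinear map $\beta\colon A_n\times A_n\map A_n$,
associate the linear map
\[
\Phi_\beta\colon\Lambda^p\otimes A_n\map\Lambda^{p+1}\otimes A_n,\qquad
\omega\otimes v\mapsto\sum_{j=1}^{2p+1}(e_j\wedge\omega)\otimes\beta(i_j,v).
\]
This construction is linear in $\beta$. If $\beta$ has rank one, then
$\Phi_\beta$ is the tensor product of a linear map of rank one with
exterior multiplication by a vector. Its rank is then at most
$\binom{2p}{p}$. The same holds over $F(\eps)$, and the rank of a matrix
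over $F[\eps]$ cannot increase when $\eps$ is set to zero. Hence
$\Phi_\beta$ has rank at most $\binom{2p}{p}\brk(\beta)$ for every $\beta$.

Now let $\beta$ be multiplication. For a set $I$ of indices, let $e_I$ and
$L_I$ be the products of the $e_j$ and of the $L_j$ over $j$ in $I$, in
increasing order. By Lemma \ref{lem:clifford}, reordering $e_j\wedge e_I$
and reordering $L_jL_I$ introduce the same sign when $j$ is not in $I$.
Thus
\[
\Phi_\beta(e_I\otimes L_Iv)
=\sum_{j\notin I}e_{I\cup\{j\}}\otimes L_{I\cup\{j\}}v.
\]
Each $L_I$ is invertible, so $\Phi_\beta$ has the same rank as the tensor
product of $U$ with the identity of $A_n$. Whenever $U$ is invertible, we
obtain
\[
\brk(A_n)\geq N\binom{2p+1}{p}\Big/\binom{2p}{p}
=\Big(2-\frac1{p+1}\Big)N.
\]
For $p=0$, this applies in every characteristic. In characteristic zero,
Lemma \ref{lem:inclusion} allows us to take $p+1=\lceil n/2\rceil$.
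\end{proof}

For $F=\C$, all limit points of the sequence $\brk(A_n)/2^n$ therefore lie
between $2$ and $5$.

\begin{ques}
Does this sequence converge, and if so, to what?
\end{ques}

\section{Exact multiplication}
\label{sctn:exact}

The left side of the identity in Theorem \ref{thm:det} is a polynomial in
$\eps$ of degree at most $n-1$. Recovering its constant term by
interpolation costs a factor of $n$, which leads back to $O(N\log N)$. So
we need a different way to share multiplications exactly.

A block of consecutive levels applies one small matrix to a great many
vectors. We will use these vectors as the coefficients of a polynomial,
and we will replace $X_k$ by a differential operator. The Leibniz rule then
gives a commutator with no error. The next lemma is a general and
elementary statement about rectangular matrix products, and we claim no
priority for it.

\begin{lemma}
\label{lem:leibniz}
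Let $h\geq1$, and suppose that $F$ has more than $h+1$ elements. Let $S$
be a commutative $F$-algebra, let $W$ be a free $S$-module of rank $B$, and
let $G_1,\dots,G_r$ be $S$-linear endomorphisms of $W$. Put
$m_h=\binom{r+h}{r}$. Consider the bilinear map
$S^r\times W^{m_h}\map W^{m_h}$ in which $(\zeta_1,\dots,\zeta_r)$ acts on
each copy of $W$ by $\sum\zeta_iG_i$. This map is computed by
$B(m_h+m_{h+1})$ products in $S$.
\end{lemma}

\begin{proof}
Let $P_h$ be the space of polynomials in $F[t_1,\dots,t_r]$ of total degree
at most $h$. It has dimension $m_h$, so we may regard the second input as
an element $v$ of $W\otimes P_h$. Put
\[
\ell=\sum_{i=1}^r\zeta_it_i,\qquad
\nabla=\sum_{i=1}^rG_i\otimes\frac{\partial}{\partial t_i}.
\]
The Leibniz rule and the $S$-linearity of the $G_i$ give
\[
\nabla(\ell v)-\ell\,\nabla(v)=\sum_{i=1}^r\zeta_i(G_i\otimes1)v,
\]
which is the desired output. Since $\nabla$ is a fixed linear map, we only
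need to compute $\ell v$ and $\ell\,\nabla(v)$.

By the assumption on $F$, no non-zero element of $P_{h+1}$ vanishes on all
of $F^r$. So there are $m_{h+1}$ points whose evaluation maps form a basis
for the dual of $P_{h+1}$. The polynomial $\ell v$ is a fixed linear
function of its values at these points. Each value is the product of an
element of $S$ that is linear in $\zeta$ with an element of $W$ that is
linear in $v$, so it takes $B$ products in $S$. In the same way,
$\ell\,\nabla(v)$ lies in $W\otimes P_h$ and takes $Bm_h$ products.
\end{proof}

To treat finite fields, we need one more known result.

\begin{thm}[Chudnovsky and Chudnovsky \cite{Ch}; see also \cite{Ba}]
\label{thm:chudnovsky}
For every finite field $F$, there is a constant $C_F$ such that, for all
$e$, the extension field of degree $e$ has rank at most $C_Fe$ over $F$.
\end{thm}

\begin{prop}
\label{prop:block}
Let $b\geq1$ and $p\geq0$, and put $B=2^b$. Suppose that
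$p+b+3bB\leq k\leq n-1$. Then the rank of
\[
S_{p+1,k}+S_{p+2,k}+\dots+S_{p+b,k}
\]
is at most $(2+\frac5B)\kappa2^k$ if $F$ is infinite. It is at most
$6C_F\kappa2^k$ if $F$ is finite.
\end{prop}

\begin{proof}
Put $G(z)=\sum_{j=p+1}^{p+b}s_jz_{j-1}\theta_j$. The form in question is
$\tau\big(G(z)(x_k)\,y_k\big)$. So it suffices to bound the rank of the
bilinear map that takes $(z,x)$ to $G(z)(x_k)$.

Let $S=K_p$ and $W=K_{p+b}$, so $W$ is a free $S$-module of rank $B$.
Expand each of $z_p,\dots,z_{p+b-1}$ in the monomial basis over $S$. This
gives
\[
r=1+2+\dots+2^{b-1}=B-1
\]
coefficients $\zeta_1,\dots,\zeta_r$ in $S$, each linear in $z$. The maps
$\theta_j$ are $S$-linear for $j>p$. Therefore $G(z)$ acts on $W$ as
$\sum\zeta_iG_i$, for certain fixed $S$-linear endomorphisms $G_i$.

Write $x_k=\sum_Iu_Is_I$, where $I$ ranges over the subsets of
$\{p+b+1,\dots,k\}$ and each $u_I$ belongs to $W$. For $j\leq p+b$, we have
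$\theta_j(s_I)=(-1)^{|I|}s_I$. Hence
\[
G(z)(x_k)=\sum_I(-1)^{|I|}\,G(z)(u_I)\,s_I.
\]
The task is thus to apply $\sum\zeta_iG_i$ to $Q=2^{k-p-b}$ vectors in $W$.

Take $h=r^2$. Then $h+1\leq B^2$, and
\[
m_h\leq(h+1)^r\leq2^{2bB},\qquad
\frac{m_{h+1}}{m_h}=1+\frac{r}{h+1}\leq1+\frac1r.
\]
The hypothesis on $k$ gives $Q\geq2^{bB}m_h$.

Suppose that $F$ is infinite. Divide the vectors into batches of size
$m_h$, and pad the last batch with zeros. Since $Q\geq Bm_h$, there are at
most $(1+\frac1B)Q/m_h$ batches. By Lemma \ref{lem:leibniz}, the total
number of products in $S$ is at most
\[
\Big(1+\frac1B\Big)\Big(2+\frac1{B-1}\Big)BQ
\leq\Big(2+\frac5B\Big)2^{k-p}.
\]
Lemma \ref{lem:rank-K} says that $\rk(S)\leq\kappa2^p$, and the first bound
follows.

Now suppose that $F$ is finite. Let $E$ be its extension of degree $e=2b$.
Then $E$ has at least $9^b$ elements, which is more than $h+1$. Apply Lemma
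\ref{lem:leibniz} over $E$, with $S\otimes E$ and $W\otimes E$ in place of
$S$ and $W$. After a choice of basis for $E$, an element of $W\otimes E$
consists of $e$ vectors in $W$, and $\sum\zeta_iG_i$ acts on them
separately. So a batch now holds $em_h$ vectors, and it takes at most
$3Bm_h$ products in $S\otimes E$. Since $Q\geq em_h$, there are at most
$2Q/(em_h)$ batches. This makes at most $6\cdot2^{k-p}/e$ products in all.
Finally, rank is submultiplicative under tensor products, so Theorem
\ref{thm:chudnovsky} shows that $S\otimes E$ has rank at most
$\kappa2^pC_Fe$ over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro-exact}]
Put $b=\lfloor\log n-3\log\log n\rfloor$ and $B=2^b$. We may assume that
$n$ is large enough that $b\geq1$. Let $C$ be $2+\frac5B$ if $F$ is
infinite, and let it be $6C_F$ if $F$ is finite.

Fix $k$. Group the levels $1,\dots,k$ into consecutive blocks of length
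$b$, starting at level $1$ and continuing for as long as the hypothesis of
Proposition \ref{prop:block} holds. There are at most $n/b$ blocks, and the
sum of the forms in each block has rank at most $C\kappa2^k$. At most
$b+3bB\leq4bB$ levels are left over, including level $0$. By Remark
\ref{rem:naive}, each of these contributes at most $\kappa2^k$.

Now sum over $k$ and over the three cyclic permutations in Theorem
\ref{thm:formula}. This gives
\[
\rk(A_n)\leq2\kappa+3\kappa N\Big(\frac{Cn}{b}+4bB\Big).
\]
As $n\map\infty$, the ratio $b/\log n$ tends to $1$, and $B$ tends to
infinity. Also, $bB\leq n/(\log n)^2$. Since $n=\log N$, both claims
follow.
\end{proof}

The blocks in this proof have only about $\log n$ levels because $b$ levels
involve $2^b-1$ coefficients, and our choice of $h$ requires a number of
vectors that is at least exponential in the number of coefficients. We do
not know whether another method can avoid this loss.

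\begin{ques}
Is the rank of $A_n$ bounded by a constant multiple of $2^n$?
\end{ques}

\end{document}
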